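\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\F}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathcal R}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{proposition}[theorem]{\bf Proposition}
\numberwithin{equation}{section}
\title[Minimal decay and isolatedness via Jacquet modules]
{Minimal decay and isolatedness for two exceptional groups via Jacquet modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Salmasian's theorem on the decay of matrix
coefficients for the $p$-adic groups ${}^2\mathbf E_{6,4}^2$ and
$\mathbf E_{7,4}^9$. The sharp exponents are read off from the action of a
split torus in the Schr\"odinger model. The minimal representation is
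shown to be isolated in the unitary dual for both groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be a non-archimedean local field of characteristic zero. Let $G$ be
the group of $\F$-points of a simply connected group with Tits index
${}^2\mathbf E_{6,4}^2$ or $\mathbf E_{7,4}^9$ \cite{Tits}, and let $\hat G$ be
its unitary dual with the Fell topology. For $\pi\in\hat G$ we write $\Hh_\pi$
for the Hilbert space of $\pi$, and $V$ for the subspace of smooth vectors.
These are also the finite vectors for a maximal compact subgroup.

\begin{definition}
We call $\pi$ strongly $L^p$ if $g\mapsto(\pi(g)v,v)$ lies in $L^p(G)$ for
every $v\in V$. The minimal decay $p(G)$ is the infimum of the numbers $p$
such that every non-trivial $\pi\in\hat G$ is strongly $L^p$.
\end{definition}

The finiteness of such an exponent for groups with property $T$ goes back to
Cowling \cite{Cowling}. Li \cite{Li} computed it for classical groups,
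building on Howe's theory of rank \cite{Howe}. Li and Zhu \cite{LiZhu} and Oh
\cite{Oh} gave bounds for exceptional groups, and Loke and Savin
\cite{LokeSavin} settled the split groups of type $\mathbf E$. The two groups
above were treated by Salmasian \cite{Sal}. We prove his theorem in the
following form.

\begin{theorem}\label{main}
We have $p({}^2\mathbf E_{6,4}^2)=8$ and $p(\mathbf E_{7,4}^9)=\frac{26}3$.
For both groups the minimal representation $\pi_{\min}$ is an isolated point
of $\hat G$.
\end{theorem}

\noindent{\bf Remarks.}

\noindent 1. The theorem of \cite{Sal} asserts isolatedness only for
$\mathbf E_{7,4}^9$. Its proof uses the purity theorem of \cite{SalRank}, the
uniqueness of the representation of rank one, the exponents of $\pi_{\min}$
computed in \cite{GanSavin}, and numerical bounds from \cite{LiZhu,Oh}. Bounds
on two commuting subgroups are then multiplied, after a suitable Weyl
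conjugation. None of these steps is needed here. Besides the general theory of
$p$-adic groups and Mackey theory, we quote two results: a qualitative form of
property $T$ (Proposition \ref{decay}) and the existence of $\pi_{\min}$
(Theorem \ref{exist}).

\smallskip\noindent 2. Factoring the restriction to a Heisenberg parabolic as
$\omega\otimes\nu$, and using the decay of the oscillator representation
$\omega$, is an idea taken from \cite{Howe,LiZhu,Sal}. Its smooth version is
the Fourier--Jacobi functor of \cite{Weissman,GanSavin}. Testing integrability
along the fundamental coweights is Casselman's method \cite{Casselman}. As in
\cite{Howe,LokeSavin,Sal}, we use that a uniform bound on matrix coefficients
is a closed condition.

\smallskip\noindent 3. Two observations shorten the proof. First, on the part
of the Jacquet module responsible for the slowest decay, the long root groups
of the Levi factor act non-trivially (Lemma \ref{extremal}). This lets us use
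a different Heisenberg group for each coweight, and then the decay of $\omega$
alone is sharp. Second, if $\nu$ has a fixed vector, the two long simple roots
together leave only finitely many choices for the cuspidal support
(Proposition \ref{finite}). This replaces purity and uniqueness.

\section{Matrix coefficients}

Let $\Oo$ be the ring of integers of $\F$, $\varpi$ a uniformizer, and
$q=|\Oo/\varpi\Oo|$. Let $A$ be a maximal split torus, $X$ its cocharacter
lattice, and $W$ the relative Weyl group. For $x\in X$ put $a_x=x(\varpi)$.

The relative root system is $\mathbf F_4$. The root group $G_\gamma$ has
dimension $m_\gamma=1$ if $\gamma$ is long and $m_\gamma=d$ if $\gamma$ is
short, where $d=2$ for ${}^2\mathbf E_{6,4}^2$ and $d=4$ for
$\mathbf E_{7,4}^9$. In the usual coordinates the simple roots and fundamental
coweights are
\begin{gather*}
\alpha_1=e_2-e_3,\quad \alpha_2=e_3-e_4,\quad \alpha_3=e_4,\quad
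\alpha_4=\tfrac12(e_1-e_2-e_3-e_4),\\
\lambda_1=(1,1,0,0),\quad \lambda_2=(2,1,1,0),\quad
\lambda_3=(3,1,1,1),\quad \lambda_4=(2,0,0,0).
\end{gather*}
The $\lambda_i$ form a basis of $X$. Let $X^+$ be the monoid they generate.
Put
\[
2\rho=\sum_{\gamma>0}m_\gamma\gamma=(6+5d,\,4+d,\,2+d,\,d).
\]

For $x\in X^+$, let $P_x=L_xU_x$ be the standard parabolic subgroup whose
unipotent radical has the roots $\gamma$ with $\gamma(x)>0$. For a compact
subgroup $J$, let $e_J$ denote the projection onto the $J$-fixed vectors. There
are arbitrarily small compact open subgroups with an Iwahori factorization
with respect to every $P_x$. We call them \emph{good}.

For $\pi\in\hat G$, the representation $V$ is irreducible and admissible
\cite{Bernstein}. Given a good $J$, we consider the operators
\[
T_x=e_J\pi(a_x)e_J\qquad(x\in X^+)
\]
on the finite-dimensional space $V^J$. The following facts are standard
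\cite[\S\S1.4, 1.5, 3.3, 4.1]{Casselman}.

\begin{proposition}\label{standard}
Let $x,y\in X^+$.
\begin{enumerate}
\item[1.] We have $T_xT_y=T_{x+y}$ and $\vol(Ja_xJ)=q^{2\rho(x)}\vol(J)$.
There is a compact set $C$ such that $G$ is the union of the sets $Ca_xC$.
\item[2.] The projection $v\mapsto\bar v$ to the unnormalized Jacquet module
$V_{U_x}$ maps $V^J$ onto $(V_{U_x})^{J\cap L_x}$. The operator $T_x$ is
nilpotent on the kernel of this map, and
$\overline{T_yv}=e_{J\cap L_x}a_y\bar v$.
\end{enumerate}
\end{proposition}

The next statement is contained in \cite[Theorem 1.1]{Oh}. We need no rate of
convergence.

\begin{proposition}\label{decay}
Let $H$ be the group of $\F$-points of a simply connected, absolutely almost
simple group of $\F$-rank at least two, and let $H_0$ be a compact open
subgroup. Then $\|e_{H_0}\sigma(g)e_{H_0}\|\to0$ as $g\to\infty$, uniformly
over all unitary representations $\sigma$ of $H$ with no non-zero fixed vector.
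\end{proposition}

Write $r_i$ for the spectral radius of $T_{\lambda_i}$ on $V^J$.

\begin{lemma}\label{integrable}
Let $p_0\geq1$. If $r_i\le q^{-2\rho(\lambda_i)/p_0}$ for every $i$ and every
good $J$, then $\pi$ is strongly $L^p$ for all $p>p_0$.
\end{lemma}

\begin{proof}
Given $v\in V$, choose a good $J$ fixing the finitely many vectors
$\pi(c^{\pm1})v$ with $c\in C$. Then $|(\pi(g)v,v)|\le\|T_x\|\|v\|^2$ on
$Ca_xC$, which has volume $O(q^{2\rho(x)})$. So the integral of
$|(\pi(g)v,v)|^p$ is at most a constant times
\[
\prod_{i=1}^4\ \sum_{n\ge0}\|T_{\lambda_i}^n\|^p\,q^{2n\rho(\lambda_i)}<\infty.
\qedhere
\]
\end{proof}

\begin{lemma}\label{extremal}
Let $s>0$. Suppose that $r_k\le q^{-2s\rho(\lambda_k)}$ for all $k$, with
equality for $k=i$. Let $\xi$ be an eigenvalue of $T_{\lambda_i}$ with
$|\xi|=r_i$, and let $E$ be the $\xi$-eigenspace of $a_{\lambda_i}$ in
$V_{U_{\lambda_i}}$. If $j\in\{1,2\}$ and $j\ne i$, then $G_{\alpha_j}$ acts
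non-trivially on $E$.
\end{lemma}

\begin{proof}
Put $L=L_{\lambda_i}$. Since $a_{\lambda_i}$ is central in $L$, the space $E$
is an $L$-module. By Proposition \ref{standard}, $E^{J\cap L}\ne0$.

Let $\beta$ be the conjugate of $\alpha_j$ under the Weyl group of $L$ which is
dominant for $L$. It is a positive long root. Suppose that $G_{\alpha_j}$ acts
trivially on $E$. Then so do its $L$-conjugates $G_{\pm\beta}$, and hence so
does $\beta^\vee(\varpi)$.

For large $m$, the element $y=m\lambda_i+\beta^\vee$ lies in $X^+$, and $a_y$
acts on $E$ by $\xi^m$. By Proposition \ref{standard}, $\xi^m$ is an eigenvalue
of $T_y$ on a quotient of $V^J$, hence on $V^J$. But $T_y$ is the product of
the commuting operators $T_{\lambda_k}^{\alpha_k(y)}$. Its spectral radius is
therefore at most
\[
q^{-2s\rho(y)}=|\xi|^m\,q^{-2s\rho(\beta^\vee)}<|\xi|^m,
\]
a contradiction.
\end{proof}

\section{Restriction to the Heisenberg parabolic}

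Fix $j\in\{1,2\}$, so that $\alpha_j$ is a long simple root. Put
\[
X_j=\{x\in X:\alpha_j(x)=0\},\qquad X_j^+=X_j\cap X^+.
\]
The root groups $G_\gamma$ with $(\gamma,\alpha_j)>0$ generate a Heisenberg
group $N$ with center $Z=G_{\alpha_j}$. We identify $Z$ with $\F$. The group
$N$ is the unipotent radical of a parabolic subgroup. Let $M$ be the derived
group of its Levi factor containing $A$. Then $M$ is simply connected, of
absolute type $\mathbf A_5$ or $\mathbf D_6$, and of $\F$-rank three. It
centralizes $Z$ and contains $a_x$ for all $x\in X_j$. Put $h(t)=\lambda_j(t)$
for $t\in\F^\times$. Conjugation by $h(t)$ multiplies $Z$ by $t$.

Let $S_j$ be the set of positive roots $\gamma$ with $(\gamma,\alpha_j)=1$:
\begin{align*}
S_1&=\{e_1+e_2,\ e_1-e_3,\ e_2\pm e_4,\ \ e_2,\
\tfrac12(e_1+e_2-e_3\pm e_4)\},\\
S_2&=\{e_1+e_3,\ e_2+e_3,\ e_1-e_4,\ e_2-e_4,\ \ e_3,\
\tfrac12(e_1\pm e_2+e_3-e_4)\}.
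\end{align*}
Define
\[
\kappa=\bigl(1+\tfrac d2,\ 1,\ \tfrac d2,\ 0\bigr).
\]
Adding up the two lists gives
\begin{equation}\label{kappa}
\sum_{\gamma\in S_1}m_\gamma\gamma=2\kappa+(1+2d)\alpha_1,\qquad
\sum_{\gamma\in S_2}m_\gamma\gamma=2\kappa+(2+d)\alpha_2.
\end{equation}

For $\gamma\in S_j$ the root $\alpha_j-\gamma$ is negative. The abelian groups
\[
N^+=\prod_{\gamma\in S_j}G_\gamma,\qquad
N^-=\prod_{\gamma\in S_j}G_{\alpha_j-\gamma}
\]
give a polarization of $N/Z$. Fix a character $\psi$ of $Z$ which is trivial on
$\Oo$ but not on $\varpi^{-1}\Oo$. The irreducible unitary representation of
$N$ with central character $\psi$ is realized on $L^2(N^-)$. In this model
$N^-$ acts by translations, and $N^+$ acts by multiplication by characters. The
vectors fixed by a compact open subgroup of $N$ form a finite-dimensional
subspace of $C_c^\infty(N^-)$.

Let $\pi\in\hat G$ be non-trivial. By Proposition \ref{decay} its matrix
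coefficients vanish at infinity, so it has no non-zero $Z$-fixed vector. The
group $h(\F^\times)MN$ permutes the non-trivial characters of $Z$
transitively, with stabilizer $MN$. By Mackey's theorem \cite{Mackey}, there is
a unitary representation $\tau$ of $MN$, on which $Z$ acts by $\psi$, such that
$\Hh_\pi=L^2(\F^\times,\Hh_\tau)$ and
\begin{equation}\label{model}
(\pi(h(t'))f)(t)=f(tt'),\qquad
(\pi(g)f)(t)=\tau\bigl(h(t)gh(t)^{-1}\bigr)f(t)
\end{equation}
for $t'\in\F^\times$ and $g\in MN$. We use the Haar measure on $\F^\times$
which gives $\Oo^\times$ volume one. By the Stone--von Neumann theorem,
$\Hh_\tau=L^2(N^-)\hat\otimes\Y$ for a Hilbert space $\Y$, with $N$ acting on
the first factor. By (\ref{model}), each $v\in V$ is a locally constant
function with values in the algebraic tensor product
$C_c^\infty(N^-)\otimes\Y$.

Recall that a minimal representation is an irreducible one whose local
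character expansion is a constant plus the Fourier transform of the normalized
measure on the minimal nilpotent orbit.

\begin{theorem}[\cite{GanSavin}; see also \cite{Torasso}]\label{exist}
The group $G$ has a unitary minimal representation $\pi_{\min}$. Its twisted
Jacquet module $V_{Z,\psi}$ is an irreducible representation of $N$.
\end{theorem}

The second assertion is the case of the minimal orbit in the theorem of
M\oe glin and Waldspurger \cite{MW} (see \cite{Varma} for residue
characteristic two). We use no other property of $\pi_{\min}$.

The map $v\mapsto v(1)$ factors through $V_{Z,\psi}$. Its image is dense in
$\Hh_\tau$, because $V$ is dense in $\Hh_\pi$ and stable under $h(\F^\times)$.
So for $\pi_{\min}$ the space $\Y$ is one-dimensional. The corresponding $\tau$
thus extends the action of $N$ on $L^2(N^-)$ to $MN$. We call this extension
$\omega$. For an arbitrary non-trivial $\pi$, Schur's lemma now gives
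\[
\tau=\omega\otimes\nu,
\]
where $\nu$ is a unitary representation of $M=MN/N$ on $\Y$. For $\pi_{\min}$
the representation $\nu$ is trivial.

Again by Schur's lemma, there is a character $\chi_j$ of $X_j$ such that
\begin{equation}\label{torus}
(\omega(a_x)\phi)(n)=\chi_j(x)\,\phi(a_x^{-1}na_x),\qquad
|\chi_j(x)|=q^{-\kappa(x)}.
\end{equation}
The absolute value is forced by unitarity, since by (\ref{kappa}) conjugation
by $a_x$ multiplies the Haar measure of $N^-$ by $q^{2\kappa(x)}$. Note that
$\chi_j$ does not depend on $\pi$.

\begin{lemma}\label{bound}
Let $\pi$ be non-trivial, let $u,w\in V$ and $z\in Z$, and put $v=\pi(z)u-u$.
Then $(\pi(a_x)v,w)=O(q^{-\kappa(x)})$ for $x\in X_j$.
\end{lemma}

\begin{proof}
We have $v(t)=(\psi(tz)-1)u(t)$. The first factor vanishes for small $|t|$. The
second vanishes for large $|t|$, because an open subgroup of $Z$ fixes $u$. So
$v$ has compact support in $\F^\times$. Since $a_x$ commutes with $h(t)$, it
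follows that $(\pi(a_x)v,w)$ is a fixed finite sum of terms
\[
(\omega(a_x)\phi,\phi')\,(\nu(a_x)y,y'),\qquad
\phi,\phi'\in C_c^\infty(N^-),\quad y,y'\in\Y.
\]
By (\ref{torus}), such a term has absolute value at most
$q^{-\kappa(x)}\|\phi\|_\infty\|\phi'\|_1\|y\|\|y'\|$.
\end{proof}

\section{Representations with a rank one part}

\begin{definition}
Let $\R_j$ be the set of non-trivial $\pi\in\hat G$ for which $\nu$ has a
non-zero $M$-fixed vector.
\end{definition}

Thus $\pi_{\min}\in\R_1\cap\R_2$. We study these sets by embedding a part of
$\Y$ in $\Hh_\pi$.

Let $\Gamma^-\subset N^-$ be a product of $\Oo$-lattices in the root groups,
and let
\[
\Gamma^+=\{n\in N^+:[n,\Gamma^-]\subset\Oo\}.
\]
Then $\Gamma=\Gamma^+\Gamma^-\Oo$ is a compact open subgroup of $N$, normalized
by $h(\Oo^\times)$. Its fixed space in $L^2(N^-)$ is spanned by the unit vector
$\phi_0$ which is proportional to the characteristic function of $\Gamma^-$.

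The normalizer of $\Gamma$ in $M$ is open, and it acts on $\phi_0$ by a
continuous character. Take a compact open subgroup of the kernel of this
character, and let $M_0$ be the intersection of its finitely many conjugates
under $h(\Oo^\times)$. Define
\[
B=h(\Oo^\times)M_0\Gamma,\qquad B'=B\cdot\varpi^{-1}\Oo,\qquad e=e_B-e_{B'},
\]
where $\varpi^{-1}\Oo\subset Z$. The compact groups $B$ and $B'$ do not depend
on $\pi$.

In the model (\ref{model}), a function is fixed by $\Oo\subset Z$ exactly when
it is supported on $|t|\le1$. It is fixed by $\varpi^{-1}\Oo$ exactly when it
is supported on $|t|<1$. So $e$ is the orthogonal projection onto the $B$-fixed
functions supported on $\Oo^\times$. These are the functions
\[
f_y=\mathbf 1_{\Oo^\times}\cdot(\phi_0\otimes y),\qquad y\in\Y^{M_0}.
\]
For $x\in X_j^+$ we have $a_x\Gamma^-a_x^{-1}\supset\Gamma^-$. Hence
(\ref{torus}) gives the exact formula
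\begin{equation}\label{compress}
(\pi(a_x)f_y,f_{y'})=\chi_j(x)\,(\nu(a_x)y,y')\qquad(x\in X_j^+).
\end{equation}

\begin{proposition}\label{open}
\begin{enumerate}
\item[1.] The set $\R_j$ is open in $\hat G$.
\item[2.] For each $\pi\in\R_j$ there are $v\in V$ and $c>0$ such that
\[
\chi_j(x)^{-1}(\pi(a_x)v,v)\to c\quad\text{as $x\to\infty$ in $X_j^+$.}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
1. Apply Proposition \ref{decay} to $M$. It gives $x\in X_j^+$ such that
$\|e_{M_0}\nu(a_x)e_{M_0}\|\le\frac12$ whenever $\nu$ has no non-zero fixed
vector. By (\ref{compress}), the norm $\|e\pi(a_x)e\|$ equals $|\chi_j(x)|$ for
$\pi\in\R_j$. It is at most $\frac12|\chi_j(x)|$ for all other non-trivial
$\pi$, and it is zero for the trivial representation.

This norm is the supremum of $\|e\pi(a_x)e\,e_J\|$ over the compact open
subgroups $J$. Each operator $e\pi(a_x)e\,e_J$ is the image under $\pi$ of a
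fixed element of $C_c^\infty(G)$. The norm is therefore lower semicontinuous on
$\hat G$ \cite[3.3.2]{Dixmier}, and $\R_j$ is open.

2. The space $eV$ is contained in $V$ and is dense in $e\Hh_\pi$. So it
contains some $v=f_y$ for which the projection $y_0$ of $y$ to $\Y^M$ is
non-zero. By Proposition \ref{decay}, $(\nu(a_x)y,y)\to\|y_0\|^2$. Now apply
(\ref{compress}).
\end{proof}

\begin{proposition}\label{finite}
For each compact open subgroup $J$, only finitely many $\pi\in\R_1\cap\R_2$
have $V^J\ne0$.
\end{proposition}

\begin{proof}
Let $\pi\in\R_1\cap\R_2$. We first show, for $j=1,2$, that $\chi_j$ occurs in a
Jacquet module of $\pi$. Take $v$ as in Proposition \ref{open}, and form the
operators $T_x$ for a good subgroup $J'$ fixing $v$. On the span of the vectors
$T_yv$ with $y\in X_j^+$, the limit
\[
\ell(u)=\lim_{x\to\infty}\chi_j(x)^{-1}(T_xu,v)\qquad(x\in X_j^+)
\]
exists. It satisfies $\ell(v)=c\neq0$ and $\ell\circ T_y=\chi_j(y)\ell$. The
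commuting operators $T_y$, $y\in X_j^+$, therefore have a common eigenvector in
$V^{J'}$ with eigenvalues $\chi_j(y)$.

Put $x_j=\sum_{i\ne j}\lambda_i$. The elements $a_y$ with $y\in X_j$ are
central in $L_{x_j}$. By Proposition \ref{standard}, the image of our
eigenvector in $V_{U_{x_j}}$ is non-zero, and $a_y$ acts on it by $\chi_j(y)$.
In the normalized Jacquet module this character becomes
$q^{\rho(y)}\chi_j(y)$.

Next, write $V$ as a subquotient of the representation obtained by normalized
induction from an irreducible supercuspidal representation $\sigma$ of a
standard Levi subgroup $L$. Every irreducible subquotient of a normalized
Jacquet module of $V$ has cuspidal support $W$-conjugate to $(L,\sigma)$
\cite[\S2]{BZ}. So there are $w_1,w_2\in W$ such that, for $y\in X_j$, the
element $a_{w_jy}$ is central in $L$ and
\begin{equation}\label{central}
\sigma(a_{w_jy})=q^{\rho(y)}\chi_j(y).
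\end{equation}
The right side has absolute value $q^{\mu(y)}$, where
\[
\mu=\rho-\kappa=\bigl(2+2d,\ 1+\tfrac d2,\ 1,\ \tfrac d2\bigr).
\]

We claim that $w_1X_1$ and $w_2X_2$ span different hyperplanes. Otherwise
$w_2^{-1}w_1$ is an isometry from $\alpha_1^\perp$ onto $\alpha_2^\perp$, and
by (\ref{central}) it matches the two restrictions of $\mu$. These restrictions
have squared norms $\|\mu\|^2-\frac12(\mu,\alpha_j)^2$. The norms differ,
because
\[
(\mu,\alpha_1)=\tfrac d2,\qquad (\mu,\alpha_2)=1-\tfrac d2,\qquad d\in\{2,4\}.
\]
This proves the claim.

Hence $X'=w_1X_1+w_2X_2$ has finite index in $X$. No root vanishes on $X'$, so
$L$ is the minimal Levi subgroup. It is compact modulo the central subgroup
$\{a_x:x\in X'\}$, and (\ref{central}) prescribes the action of that subgroup
on $\sigma$.

Now suppose that $V^J\ne0$. A minimal parabolic subgroup has finitely many
orbits on $G/J$. So $\sigma$ has a non-zero vector fixed by an open subgroup of
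$L$ which depends only on $J$. For each of the finitely many pairs $(w_1,w_2)$,
this leaves finitely many $\sigma$. Each induced representation has finite
length, and the proposition follows.
\end{proof}

\section{Minimal decay and isolatedness of $\pi_{\min}$}

We now prove Theorem \ref{main}. The numbers we need are the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &\lambda_1&\lambda_2&\lambda_3&\lambda_4\\ \hline
2\rho&10+6d&18+12d&24+18d&12+10d\\
\kappa&2+\frac d2&3+\frac{3d}2&4+2d&2+d\\ \hline
2\rho/\kappa\ \ (d=2)&22/3&7&15/2&8\\
2\rho/\kappa\ \ (d=4)&17/2&22/3&8&26/3
\end{array}
\]
Let $p_0=8$ if $d=2$ and $p_0=\frac{26}3$ if $d=4$. In both cases $p_0$ is the
largest of the four ratios, and it is attained at $\lambda_4$.

\medskip\noindent$\bullet$ \emph{The upper bound.}
Let $\pi\in\hat G$ be non-trivial and let $J$ be good. By Lemma
\ref{integrable} it suffices to show that $r_k\le q^{-2\rho(\lambda_k)/p_0}$
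for all $k$. We may assume that some $r_k$ is non-zero. Let $s$ be the largest
number such that $r_k\le q^{-2s\rho(\lambda_k)}$ for all $k$. By Proposition
\ref{decay} every $r_k$ is less than one, so $s>0$.

Choose $i$, $\xi$ and $E$ as in Lemma \ref{extremal}, and choose $j\in\{1,2\}$
with $j\ne i$. Then $\lambda_i\in X_j$, and $Z=G_{\alpha_j}$ acts non-trivially
on $E$. So there are $u\in V$ with $\bar u\in E$, and $z\in Z$, such that
$v=\pi(z)u-u$ has non-zero image $\bar v\in E$.

Take a linear form $\ell$ on $V_{U_{\lambda_i}}$ with $\ell(\bar v)=1$, and a
good subgroup $J'$ fixing $v$. Since $V^{J'}$ is finite-dimensional, there is
$w\in V^{J'}$ with $(v',w)=\ell(\overline{v'})$ for all $v'\in V^{J'}$.
Proposition \ref{standard}, applied to $J'$, gives
\[
(\pi(a_{n\lambda_i})v,w)=\ell(a_{n\lambda_i}\bar v)=\xi^n\qquad(n\ge0).
\]
By Lemma \ref{bound}, $|\xi|\le q^{-\kappa(\lambda_i)}$. Therefore
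\[
s\ge\frac{\kappa(\lambda_i)}{2\rho(\lambda_i)}\ge\frac1{p_0}.
\]
This proves that $p(G)\le p_0$.

\medskip\noindent$\bullet$ \emph{The lower bound.}
Apply part 2 of Proposition \ref{open} to $\pi_{\min}$ with $j=1$, and let $J$
be a good subgroup fixing the resulting vector $v$. For large $n$ we have
\[
|(\pi_{\min}(g)v,v)|\ge\tfrac c2\,q^{-n\kappa(\lambda_4)}
\qquad\text{for }g\in Ja_{n\lambda_4}J.
\]
These double cosets are distinct and have volume
$q^{2n\rho(\lambda_4)}\vol(J)=q^{np_0\kappa(\lambda_4)}\vol(J)$. So
$\pi_{\min}$ is not strongly $L^p$ for any $p\le p_0$. Hence $p(G)=p_0$.

\medskip\noindent$\bullet$ \emph{Isolatedness.}
Choose a compact open subgroup $J$ which fixes a non-zero vector of
$\pi_{\min}$. The set
\[
\R_1\cap\R_2\cap\{\pi\in\hat G:\pi(e_J)\ne0\}
\]
contains $\pi_{\min}$. It is open by Proposition \ref{open} and finite by
Proposition \ref{finite}. All irreducible unitary representations of $G$ are
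admissible, so $G$ is liminal and the points of $\hat G$ are closed
\cite[\S4]{Dixmier}. Removing the finitely many other points, we see that
$\{\pi_{\min}\}$ is open. This completes the proof of Theorem \ref{main}.
\qed

\end{document}
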